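\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Least rank of a family of homogeneous bundles]{On the least
rank of a family of homogeneous vector bundles on a projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero.
Manivel and Hirschowitz asked for the least rank of a nontrivial
family of indecomposable ${\rm SL}_{n+1}$--equivariant vector bundles
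on $\PP^n_k$, and they proposed a value which is asymptotic to
$n^4/4$. We show that the proposed value is too large for every
$n\geq 9$, and that for $n\geq 44$ the least rank is exactly
$(n^4+12n^3+17n^2-6n-6)/6$. For these $n$, apart from finitely many
bundles, and up to twists and duality, there is only one family of
this rank, and it is parametrized by $\PP^1$. The same statements hold
for homogeneous vector bundles with no chosen linearization.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on $\PP^n$ is called homogeneous if it is isomorphic
to its pullback by every automorphism of $\PP^n$. Ballico and Ellia
classified the homogeneous bundles of rank less than $2n$; up to
tensoring with line bundles, only finitely many of them are
indecomposable \cite{BE}. In characteristic zero any homogeneous
bundle can be made equivariant for ${\rm SL}_{n+1}$, and the
equivariant bundles are described by the representations of an
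infinite quiver with relations \cite{BK}, \cite{Hi}, \cite{OR}. Using
this description Hille found a one-parameter family of equivariant
bundles of rank $24$ on $\PP^2$ (see \cite[Example 7.3]{OR}).

Recently Manivel and Hirschowitz proved that, up to twists, there are
only finitely many indecomposable equivariant bundles on $\PP^n$ of
rank less than $\binom n3$. For $n\geq 3$ they constructed nontrivial
families of ranks
$$
r_n\,=\,\frac{n(n+3)(n^2-1)}{3}\qquad\text{and}\qquad
r'_n\,=\,\frac{n^2(n+3)^2}{4}-1
$$
\cite[Propositions 2 and 3]{MH}. They posed the problem of finding the
least rank of a nontrivial family of indecomposable equivariant
bundles, and they asked whether it is $\min(r_n,r'_n)$.

Our purpose is to answer this question, and to compute the least rank
for all large $n$.

We work over an algebraically closed field $k$ of characteristic zero.
By an equivariant bundle we mean an ${\rm SL}_{n+1}$--equivariant
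vector bundle on $\PP^n$, and by a twist we mean a tensor product with
a line bundle. Let $\sigma_n$ be the least rank in which there are
infinitely many isomorphism classes of indecomposable equivariant
bundles, even up to twists. Put
\begin{equation}\label{eq-rho}
\rho_n\,:=\,\frac{n^4+12n^3+17n^2-6n-6}{6}\, .
\end{equation}

For every $n\geq 3$ we construct pairwise non-isomorphic
indecomposable equivariant bundles $\cE_t$, $t\in\PP^1$, of rank
$\rho_n$ (Theorem \ref{thm-pencil}). Since $\rho_n<\min(r_n,r'_n)$ for
$n\geq 9$, the question of \cite{MH} has a negative answer.

In Theorem \ref{thm-main} we prove that this family is optimal for
$n\geq 44$, in the following sense:
\begin{enumerate}
\item up to twists, there are only finitely many indecomposable
equivariant bundles of rank less than $\rho_n$, so that
$\sigma_n=\rho_n$; and
\item up to twists, all but finitely many of those of rank $\rho_n$
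are of the form $\cE_t$ or $\cE_t^*$.
\end{enumerate}
The value of $\sigma_n$ for $3\leq n\leq 43$ is not determined here.

The lower bound rests on a criterion of Bongartz \cite{Bo}, which
reduces the finiteness of the set of indecomposable modules to the
positivity of a quadratic form. The required positivity is established
in Propositions \ref{prop-pos} and \ref{prop-posU}. It also gives, for
$n\geq 44$, a classification of the indecomposable equivariant bundles
of rank less than $n(n^2-1)(n+3)/6$ by the nonnegative solutions of a
single quadratic equation (Corollary \ref{cor-roots}).

An equivariant bundle may be indecomposable while its underlying
vector bundle is not. This does not happen for $\cE_t$. Consequently,
(1) and (2) remain valid for homogeneous bundles, which is the setting
of \cite{BE} (Corollary \ref{cor-hom}).

\section{A pencil of equivariant bundles}

Let $\Omega$ be the cotangent bundle of $\PP^n$. For a non-increasing
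sequence $\lambda\in{\mathbb Z}^n$, let $S_\lambda\Omega$ be the
corresponding Schur power, $\rk(\lambda)$ its rank, and $|\lambda|$
the sum of the entries of $\lambda$. The standard basis of
${\mathbb Z}^n$ will be denoted by $e_1,\ldots,e_n$.

Let ${\mathcal Q}$ be the quiver whose vertices are these sequences,
with an arrow $\lambda\to\lambda+e_i$ whenever both ends are vertices.
By a \textit{module} we will mean a finite dimensional representation
$M$ of ${\mathcal Q}$ such that, for all $\lambda$ and all $i\neq j$,
the two compositions
\begin{equation}\label{eq-rel}
M_\lambda\to M_{\lambda+e_i}\to M_{\lambda+e_i+e_j}
\quad\text{and}\quad
M_\lambda\to M_{\lambda+e_j}\to M_{\lambda+e_i+e_j}
\end{equation}
coincide. Here $M_\nu=0$ if $\nu$ is not a vertex. No condition is
imposed on the composition $M_\lambda\to M_{\lambda+2e_i}$.

The category of ${\rm PGL}_{n+1}$--equivariant bundles on $\PP^n$ is
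equivalent to the category of modules; $M_\lambda$ is the multiplicity
space of $S_\lambda\Omega$ in the semisimplification of the bundle.
Moreover, any indecomposable equivariant bundle has a twist which is
${\rm PGL}_{n+1}$--equivariant. (See \cite{BK}, \cite{OR}, and
\cite[\S 2.2 and Theorem 13]{MH}.) So a module with dimension vector
$d$ gives a bundle of rank
$$
\rk(d)\,:=\,\sum_\lambda d_\lambda\rk(\lambda)\, .
$$
Twisting by $\det\Omega$ translates the dimension vector by
$(1,\ldots,1)$. Dualizing replaces each vertex $\lambda$ by
$\bar\lambda:=(-\lambda_n,\ldots,-\lambda_1)$.

For two partitions $\alpha$ and $\beta$ set
$$
(\alpha\,|\,\beta)\,:=\,
(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1)\, ,
$$
and call $|\alpha|+|\beta|$ the \textit{degree} of this vertex. We
give names to the following vertices.
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c||c|c|c}
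&\text{vertex}&\text{rank}&&\text{vertex}&\text{rank}\\ \hline
o&(\emptyset\,|\,\emptyset)&1&
r&(111\,|\,\emptyset)&\binom n3\\
a&(1\,|\,1)&n^2-1&
A&(4\,|\,\emptyset)&\binom{n+3}{4}\\
w&(1\,|\,\emptyset)&n&
B&(31\,|\,\emptyset)&n(n^2-1)(n+2)/8\\
s&(2\,|\,\emptyset)&\binom{n+1}{2}&
C&(22\,|\,\emptyset)&n^2(n^2-1)/12\\
l&(11\,|\,\emptyset)&\binom n2&
D&(211\,|\,\emptyset)&n(n^2-1)(n-2)/8\\
x&(2\,|\,1)&n(n-1)(n+2)/2&
E&(1111\,|\,\emptyset)&\binom n4\\
y&(11\,|\,1)&n(n+1)(n-2)/2&
U&(3\,|\,1)&n(n^2-1)(n+3)/6\\
p&(3\,|\,\emptyset)&\binom{n+2}{3}&
W&(111\,|\,1)&n(n^2-1)(n-3)/6\\
h&(21\,|\,\emptyset)&n(n^2-1)/3&&&
\end{array}
$$}

Let $n\geq 3$. The arrows among the seven vertices $o,a,w,x,y,s,U$ are
$$
o\to w,\quad a\to w,\quad a\to x,\quad a\to y,\quad
w\to s,\quad x\to s,\quad x\to U\, .
$$
Since $s=o+2e_1$ and $U=a+2e_1$, the only condition that
\eqref{eq-rel} imposes on a representation supported on these vertices
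is that the two paths from $a$ to $s$ agree.

For $t\in\PP^1$, let $L_t\subset k^2$ be the corresponding line.
Define a module $M^t$ by
\begin{gather*}
M^t_a\,=\,M^t_w\,=\,M^t_x\,=\,k^2,\qquad M^t_o\,=\,L_0,\\
M^t_y\,=\,k^2/L_1,\qquad M^t_s\,=\,k^2/L_\infty,\qquad
M^t_U\,=\,k^2/L_t\, ,
\end{gather*}
all the arrows being induced by the identity map of $k^2$. Let
$\delta$ be its dimension vector, and let $\cE_t$ be the corresponding
equivariant bundle.

\begin{theorem}\label{thm-pencil}
For $n\geq 3$, the equivariant bundles $\cE_t$, $t\in\PP^1$, are
indecomposable, pairwise non-isomorphic and of rank $\rho_n$. In
particular, $\sigma_n\leq\rho_n$.

If $n\geq 9$, then $\sigma_n<\min(r_n,r'_n)$.
\end{theorem}

\begin{proof}
A homomorphism $M^t\to M^{t'}$ is the same as an endomorphism of $k^2$
that preserves $L_0$, $L_1$ and $L_\infty$ and sends $L_t$ into
$L_{t'}$. Such an endomorphism is a scalar, and it is zero if
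$t\neq t'$. This proves the first two assertions. No nontrivial twist
preserves the dimension vector, so the bundles remain distinct up to
twists.

We have $\rk(\delta)=\rk(U)+\kappa_3+\kappa_2$, where
\begin{equation}\label{eq-kappa}
\begin{split}
\kappa_3&\,:=\,2\rk(x)+\rk(y)\,=\,(3n^3+n^2-6n)/2\, ,\\
\kappa_2&\,:=\,2\rk(a)+\rk(s)+2\rk(w)+\rk(o)\,=\,(5n^2+5n-2)/2\, .
\end{split}
\end{equation}
The sum is $\rho_n$. Finally,
$$
6(r_n-\rho_n)\,=\,n^2(n^2-6n-19)+6\, ,\qquad
12(r'_n-\rho_n)\,=\,n^2(n^2-6n-7)+12n\, ,
$$
and both are positive for $n\geq 9$.
\end{proof}

\section{The Tits form on the small vertices}

In this section $n\geq 10$. Let $\cS$ be the set consisting of the
vertices in the above table and their duals. We have $\bar o=o$ and
$\bar a=a$, and $\cS$ has $32$ elements. It contains the set $\cS_3$
of all the $18$ vertices of degree at most three.

By a \textit{vector} we will mean a function
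$d:\cS\to{\mathbb Z}_{\geq0}$. Once $d$ is fixed, its value at a
vertex will be denoted by the name of that vertex; so in a formula $x$
stands for $d_x$ and $\bar x$ for $d_{\bar x}$. Define
\begin{equation}\label{eq-q}
q(d)\,:=\,\sum_\lambda d_\lambda^2
-\sum_{\lambda,\,i}d_\lambda d_{\lambda+e_i}
+\sum_{\lambda,\,i<j}d_\lambda d_{\lambda+e_i+e_j}\, .
\end{equation}
This form is invariant under $\lambda\mapsto\bar\lambda$. The second
sum consists of the monomials
\begin{gather*}
ow,\ aw,\ ax,\ ay,\ ws,\ wl,\ xs,\ yl,\ xU,\ yW,\ sp,\ sh,\ lh,\ lr,\\
Up,\ Wr,\ pA,\ pB,\ hB,\ hC,\ hD,\ rD,\ rE
\end{gather*}
and their duals. The third sum consists of
\begin{gather*}
as,\ al,\ ol,\ aW,\ wh,\ wr,\ xp,\ xh,\ yh,\ yr,\\
sB,\ sD,\ lC,\ lD,\ lE,\ UA,\ UB,\ WD,\ WE
\end{gather*}
and their duals, together with
\begin{equation}\label{eq-cross}
\bar ww+\bar wy+\bar yw+(\bar x+\bar y)(x+y)\, .
\end{equation}
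For vectors supported on $\cS_3$ we will also need the form
$$
q^\circ(d)\,:=\,q(d)-xp\, .
$$

\begin{definition}
A vector $d\neq0$ is called \textit{critical} for $q$ if $q(d)\leq0$,
while $q(d')>0$ for every other nonzero vector $d'\le d$, the
inequality being coordinatewise. The same term is used for $q^\circ$.
\end{definition}

If $d\neq0$ and $q(d)\leq0$, then there is a critical vector
$d'\leq d$. The following observation is standard in the theory of
integral quadratic forms (cf. \cite[Chapter 1]{Ri}).

\begin{lemma}\label{lem-crit}
If $d$ is critical for $q$, then $\partial q/\partial d_\lambda$
vanishes at $d$ for every $\lambda$ with $d_\lambda>0$. The same holds
for $q^\circ$.
\end{lemma}

\begin{proof}
Let $m$ be the sum of the coordinates of $d$. As there are no multiple
arrows, $m\geq3$. Let $\partial_\lambda$ be the value at $d$ of the
partial derivative. If $d_\lambda>0$, then lowering $d_\lambda$ by one
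gives $q(d)-\partial_\lambda+1\geq1$, so
$\partial_\lambda\leq q(d)\leq0$. Hence
$2q(d)=\sum d_\lambda\partial_\lambda\leq m\,q(d)$. This forces
$q(d)=0$, and then each $d_\lambda\partial_\lambda$ is zero.
\end{proof}

So a critical vector for $q$ satisfies each of the following
equations, and each of their duals, \textit{provided the left-hand
side is positive}. We put $\mu:=w+x+y-s-l-W$.
{\allowdisplaybreaks
\begin{align*}
2o&=w+\bar w-l-\bar l,\\
2a&=\mu+\bar\mu,\\
2w&=o+a+s+l-h-r-\bar w-\bar y,\\
2x&=a+s+U-p-h-\bar x-\bar y,\\
2y&=a+l+W-h-r-\bar w-\bar x-\bar y,\\
2s&=w+x+p+h-a-B-D,\\
2l&=w+y+h+r-a-o-C-D-E,\\
2p&=s+U+A+B-x,\\
2h&=s+l+B+C+D-w-x-y,\\
2r&=l+W+D+E-w-y,\\
2U&=x+p-A-B,\\
2W&=y+r-a-D-E,\\
2A&=p-U,\\
2D&=h+r-s-l-W,\\
2E&=r-l-W.
\end{align*}}%
The equation with left-hand side $2v$ will be called $[v]$. The
inequalities
\begin{equation}\label{eq-always}
2o\leq w+\bar w,\qquad 2A\leq p,\qquad 2W\leq y+r
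\end{equation}
hold whether or not the left-hand sides are positive. For $q^\circ$
the only changes are that the term $-p$ is omitted from $[x]$ and the
term $-x$ is omitted from $[p]$.

The argument turns on the following condition:
\begin{equation}\label{eq-star}
s=0\quad\text{or}\quad s<w+h\, .
\end{equation}

\begin{lemma}\label{lem-star}
A critical vector for $q$ with $U=0$ satisfies \eqref{eq-star}. A
critical vector for $q$ or for $q^\circ$ with $\bar U=0$ satisfies the
dual of \eqref{eq-star}.
\end{lemma}

\begin{proof}
Suppose that $s>0$ and $s\geq w+h$. Then $[s]$ gives
$x+p\geq s+a+B$. If $x>0$, then $[x]$ gives $2x+p\leq a+s$, which is
impossible. So $x=0$ and $p\geq s+B>0$. Now $[p]$ gives
$2p=s+B+A\leq 3p/2$, a contradiction. The second statement follows in
the same way from the dual equations, which are the same for $q$ and
$q^\circ$.
\end{proof}

Set
$$
\omega:=w-\frac{s+l}2,\quad \xi:=x-\frac s2,\quad
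\eta:=y-\frac l2-W,\quad \tau:=w+x+y\, .
$$
Note that $\mu=\omega+\xi+\eta\leq\tau$.

\begin{lemma}\label{lem-centre}
Let $d$ be critical for $q$ or for $q^\circ$.
\begin{enumerate}
\item If $o>0$ and $w>0$, then $s\geq w+h+o-a$.
\item If \eqref{eq-star} and its dual hold, and $a>0$, then $o<a$ and
$\omega+\bar\omega\leq a$.
\item If \eqref{eq-star} and its dual hold, and $U=\bar U=0$, then
$a=o=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (1), equation $[o]$ gives $w+\bar w-l\geq2o$, and
$[w]$ gives
$$
s\,\geq\, w+(w+\bar w-l)+h-o-a\,\geq\, w+h+o-a\, .
$$

From now on assume \eqref{eq-star} and its dual. If $o>0$, then $w>0$
or $\bar w>0$, so (1) or its dual shows that $o<a$. Thus
\begin{equation}\label{eq-oa}
o=0\quad\text{or}\quad o<a\, .
\end{equation}
Let $a>0$, so that $o<a$. If $\omega>0$, then $w>0$, and $[w]$ gives
\begin{equation}\label{eq-omega}
2\omega\,\leq\, o+a-\bar w-\bar y\, .
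\end{equation}
If both $\omega$ and $\bar\omega$ are positive, then adding
\eqref{eq-omega} to its dual and using \eqref{eq-always} we get
$\omega+\bar\omega\leq a$. Otherwise
$\omega+\bar\omega\leq(o+a)/2<a$. This proves (2).

To prove (3), in view of \eqref{eq-oa} it suffices to derive a
contradiction from $a>0$. Since $U=0$, equations $[x]$ and $[y]$ give
\begin{equation}\label{eq-xieta}
2\xi\leq a-\bar x-\bar y\ \text{ if }\xi>0,\qquad
2\eta\leq a-\bar\tau\ \text{ if }\eta>0\, .
\end{equation}
The dual statements hold as well.

Suppose that $\eta>0$. Then $a>\bar\tau$, so the right-hand sides of
the three inequalities in \eqref{eq-omega} and \eqref{eq-xieta} are
positive. Hence all three hold, whatever the signs of $\omega$ and
$\xi$. Their sum gives $2\mu\leq3a+o-2\bar\tau$. Therefore
$$
4a\,=\,2\mu+2\bar\mu\,\leq\,3a+o\,<\,4a\, ,
$$
which is absurd. So $\eta\leq0$, and similarly $\bar\eta\leq0$.

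If both $\xi$ and $\bar\xi$ are positive, then
$2(\xi+\bar\xi)\leq2a-x-\bar x<2a$. Otherwise $\xi+\bar\xi\leq a/2$.
In either case $\xi+\bar\xi<a$. Together with (2) this gives
$\mu+\bar\mu<2a$, contradicting $[a]$.
\end{proof}

The set $\cS\setminus\{o,a\}$ has two halves, according to the sign of
$|\lambda|$. The only monomials of $q$ or $q^\circ$ that involve both
halves are those in \eqref{eq-cross}, and they are nonnegative.
Consequently, a critical vector with $a=o=0$ is supported on one half.

\begin{proposition}\label{prop-pos}
Let $d\neq0$ be a vector such that
$$
U\,=\,\bar U\,=\,0\qquad\text{and}\qquad
B(D+W)\,=\,\bar B(\bar D+\bar W)\,=\,0\, .
$$
Then $q(d)>0$.
\end{proposition}

\begin{proof}
Otherwise there is a critical vector $d$ satisfying the hypothesis. By
Lemmas \ref{lem-star} and \ref{lem-centre}, it satisfies
\eqref{eq-star} and its dual, and $a=o=0$. So we may assume that all
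the barred coordinates vanish. We will show in turn that $x$, $y$ and
$W$ are zero.

Suppose that $x>0$. By $[x]$ we have $s=2x+p+h>0$. Then $[s]$ gives
$w=s+x+B+D>s$, and $[w]$ gives $l=2w-s+h+r>w+h+r$. Next $[l]$ gives
$y\geq2l-w-h-r>l$, and $[y]$ gives $W=2y-l+h+r>y+r$. This contradicts
\eqref{eq-always}. So $x=0$.

Suppose that $y>0$, and put $e:=y+r-W$. By \eqref{eq-always} we have
$2e\geq y+r>0$. Equation $[y]$ gives $l=y+h+e>0$, and $[l]$ gives
$$
w\,\geq\, l+e-r\,=\,y+h+2e-r\,>\,0\, .
$$
Now $[w]$ gives $s=2w-l+h+r\geq w+h+e$, contradicting
\eqref{eq-star}. So $y=0$.

Suppose that $W>0$, so that $B=0$. The equations $[W]$, $[r]$, $[l]$
and $[h]$, used in this order, give
\begin{gather*}
r=2W+D+E,\qquad l=r+w+W,\\
h=l+W+C+D+E,\qquad s=w+h+W+E\, .
\end{gather*}
This again contradicts \eqref{eq-star}. So $W=0$.

There remain two cases. First let $D=0$. If $E>0$, then $[E]$ gives
$r=l+2E$, while $[r]$ gives $2r\leq l+E$. Hence $E=0$. Completing
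squares in the remaining coordinates, we get
\begin{align*}
q(d)={}&\Bigl(A-\frac p2\Bigr)^2+\Bigl(B-\frac{p+h-s}2\Bigr)^2
+\Bigl(C-\frac{h-l}2\Bigr)^2\\
&+\Bigl(r-\frac{l-w}2\Bigr)^2+\frac12\Bigl(p-\frac{s+h}2\Bigr)^2
+\frac12\Bigl(l-\frac{w+h}2\Bigr)^2\\
&+\frac14\Bigl(h-\frac{3(s-w)}2\Bigr)^2+\frac{(w+s)^2}{16}\, .
\end{align*}
As $q(d)\leq0$, every square vanishes. The last one gives $w=s=0$, and
then $d=0$, a contradiction.

Now let $D>0$, so that $B=0$. By $[D]$ we have $h+r>s+l$, so $[w]$
shows that $w=0$. In this case
\begin{align*}
q(d)={}&\Bigl(A-\frac p2\Bigr)^2+\frac34\Bigl(p-\frac{2s}3\Bigr)^2
+\Bigl(C-\frac{h-l}2\Bigr)^2\\
&+\Bigl(D-\frac{h+r-s-l}2\Bigr)^2+\Bigl(E-\frac{r-l}2\Bigr)^2
+\frac{(l-s)^2}4\\
&+\frac38\Bigl(h-\frac s3\Bigr)^2
+\frac12\Bigl(r-\frac{h-s}2\Bigr)^2 .
\end{align*}
The vanishing of the last two squares gives $r=-s/3$. Hence $r=s=0$,
and again $d=0$.
\end{proof}

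The next proposition will be used for the modules that involve the
vertex $U$.

\begin{proposition}\label{prop-posU}
Let $d\neq0$ be a vector.
\begin{enumerate}
\item If $d$ is supported on $\cS_3\cup\{U\}$ and $y=0$, then
$q(d)>0$.
\item If $d$ is supported on $\cS_3$, then $q^\circ(d)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we assume that $d$ is critical and derive a
contradiction. Put $z:=\bar x+\bar y$.

Consider (1). By Proposition \ref{prop-pos} we have $U>0$, and hence
$x+p=2U$. If $x=0$, then moving the value of $d$ at $U$ to the vertex
$A$ does not change $q(d)$, and Proposition \ref{prop-pos} applies. So
$x>0$. We distinguish three cases.

\textit{Case $p>0$.} The equations $[p]$, $[x]$, $[s]$ and $[w]$, in
this order, give
\begin{gather*}
s=U+p,\qquad a-h=2U-2p+z,\qquad w=2U+z,\\
o+l=U+p+z+r+\bar w+\bar y\, .
\end{gather*}
If $l=0$, then $2o>w+\bar w$, contradicting \eqref{eq-always}. So
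$l>0$, and $[l]$ gives $o+2l=2p+r$. Therefore
$l=p-U-z-\bar w-\bar y$, and
$$
h\,=\,a-z+2(p-U)\,\geq\,2l\,>\,0\, .
$$
But then $[h]$ gives $2h=2(p-U)-z+l-U=h-a+l-U$, so that $h<l$. This is
a contradiction.

In the other two cases $p=0$. So $x=2U$, and $[x]$ gives
\begin{equation}\label{eq-p0}
a+s\,=\,3U+h+z\, .
\end{equation}

\textit{Case $p=0$, $s>0$.} The equations $[s]$ and $[w]$ give
$$
w=s+U+z,\qquad o+l=2s-U+z+r+\bar w+\bar y\, .
$$
If $l>0$, then $[l]$ gives $o+2l=2s-2U+r<o+l$, which is absurd. So
$l=0$. The right-hand side of $[h]$ is now negative, so $h=0$. The
inequality $2o\leq w+\bar w$ yields
$$
\bar\tau\,\leq\,3U-3s\, .
$$
In particular $s\leq U$, and $a=3U+z-s>0$. Since $\mu=3U+z$, equation
$[a]$ gives
$$
\bar\tau\,\geq\,\bar\mu\,=\,2a-\mu\,=\,3U+z-2s\, .
$$
The two displayed inequalities are incompatible, because $s>0$.

\textit{Case $p=s=0$.} By \eqref{eq-p0} we have $a\geq3U+z>0$.
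Condition \eqref{eq-star} holds trivially, and its dual holds by Lemma
\ref{lem-star}. So $[a]$ and Lemma \ref{lem-centre}(2) give
$$
2a\,\leq\,\omega+\bar\omega+x+z\,\leq\, a+2U+z\, ,
$$
a contradiction. This proves (1).

Consider (2). Since $q(d)>0$ by Proposition \ref{prop-pos}, both $x$
and $p$ are positive. The equations $[p]$, $[x]$ and $[s]$ for
$q^\circ$ give
$$
s=2p,\qquad 2x=a+s-h-z,\qquad w+h=s+\frac{a+h+z}2\, .
$$
If $a>0$, then \eqref{eq-star} holds. So does its dual, by Lemma
\ref{lem-star}, and this contradicts Lemma \ref{lem-centre}(3). Hence
$a=0$. It follows that $h<s$ and $w>0$. As $s\leq w+h$, Lemma
\ref{lem-centre}(1) shows that $o=0$. Thus all the barred coordinates
vanish, and $w=s-h/2$. Now $[w]$ gives $l=s+r$, and $[l]$ gives
$y=s+r-h/2>0$. On the other hand, $[y]$ gives $2y=s-h$. This is
impossible, and the proof is complete.
\end{proof}

\section{The least rank of a family}

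We recall the criterion to be used. Let $\Lambda$ be the path algebra
over $k$ of a finite connected quiver without oriented cycles, modulo
an admissible ideal. Its \textit{Tits form} is
$$
\sum_u d_u^2-\sum_{u\to v}d_ud_v+\sum_{u,v}m_{uv}d_ud_v\, ,
$$
where $m_{uv}$ is the number of relations from $u$ to $v$ in a minimal
set of relations. Let $P_u$ be the indecomposable projective
representation at $u$. Remove from the quiver the vertex $u$ and all
the vertices having a path to $u$. One says that $u$ is
\textit{separating} if the supports of distinct indecomposable
summands of the radical of $P_u$ lie in distinct connected components
of what remains.

\begin{theorem}[\cite{BL}, \cite{Bo}]\label{thm-Bo}
Assume that every vertex is separating, and that the Tits form is
positive on all nonzero nonnegative integral vectors. Then $\Lambda$
has only finitely many indecomposable modules, and taking dimension
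vectors gives a bijection from their isomorphism classes to the
nonnegative integral vectors on which the Tits form equals $1$.
\end{theorem}

Indeed, the first assumption implies that the Auslander--Reiten quiver
has a preprojective component (\cite{BL}; see also
\cite[\S IX.4]{ASS}), and for such algebras the conclusion is the
theorem of Bongartz \cite{Bo}.

For $\Sigma\subset\cS$, let $\Lambda(\Sigma)$ be the algebra whose
modules are the modules supported on $\Sigma$. In $\Lambda(\cS_3)$ the
path $x\to s\to p$ is zero, because $U\notin\cS_3$. Let
$\Lambda^\circ$ be the algebra obtained from the presentation of
$\Lambda(\cS_3)$ by dropping this one relation.

\begin{lemma}\label{lem-finite}
Let $n\geq10$. Theorem \ref{thm-Bo} applies to each of the following
algebras:
\begin{enumerate}
\item $\Lambda(\Sigma)$, where
$\cS_3\subset\Sigma\subset\cS\setminus\{U,\bar U\}$, and $\Sigma$
contains none of the pairs $\{B,D\}$, $\{B,W\}$,
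$\{\bar B,\bar D\}$, $\{\bar B,\bar W\}$;
\item $\Lambda(\Sigma)$, where
$\Sigma=(\cS_3\cup\{U\})\setminus\{y\}$;
\item $\Lambda^\circ$.
\end{enumerate}
The Tits form is the restriction of $q$ in (1) and (2), and it is
$q^\circ$ in (3).
\end{lemma}

\begin{proof}
Whenever $\lambda$ and $\lambda+e_i+e_j$, with $i\neq j$, are in
$\Sigma$, at least one of the two intermediate vertices is in
$\Sigma$. So \eqref{eq-rel} gives one nonzero quadratic relation for
each such pair, and these form a minimal set of relations. Hence the
Tits forms are as stated. Their positivity is given by Propositions
\ref{prop-pos} and \ref{prop-posU}.

We check that every vertex $u$ is separating. Each summand of the
radical of $P_u$ contains in its support the target of an arrow
starting at $u$. If two such arrows begin a commutative square with
all four vertices present, then their targets belong to the same
summand. There is nothing to check if at most one arrow starts at $u$.

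The vertices with $|\lambda|>0$ that can receive two arrows are
$w$, $s$, $l$, $p$, $h$, $r$, $B$, $D$. In each case the two arrows
end a commutative square, which begins at $\bar w$, $a$, $a$, $x$,
$w$, $y$, $s$, $l$ respectively. By duality, the radical of $P_u$ is
indecomposable or zero for every $u$ with $|u|<0$. The same is true
for $u=a,w,x,y$, because of the squares ending at $s,l,h,p,r$.

The remaining vertices are $p,r,s,l,h$. For $u=p$ the vertex $A$
becomes isolated after the removal, and for $u=r$ so does $E$. Let
$u=s$. If $B$ is present, then $p$ and $h$ belong to the same summand.
Otherwise the component of $p$ is contained in $\{p,A,U\}$, so it does
not contain $h$. The case $u=l$ is the same, with $D$ and $\{r,E,W\}$
in place of $B$ and $\{p,A,U\}$. For $u=h$, the components of $B$, $C$
and $D$ are contained in the disjoint sets $\{B,p,A,U\}$, $\{C\}$ and
$\{D,r,E,W\}$.
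\end{proof}

We also need some estimates of ranks. Recall $\kappa_2$ and $\kappa_3$
from \eqref{eq-kappa}.

\begin{lemma}\label{lem-ranks}
Let $n\geq44$.
\begin{enumerate}
\item Every vertex of $\cS$ of degree three has rank greater than
$\kappa_2$, and every vertex of $\cS$ of degree four has rank greater
than $\kappa_2+\kappa_3$.
\item Both $\rk(B)+\rk(D)$ and $\rk(B)+\rk(W)$ are greater than
$\rho_n$.
\item Any indecomposable equivariant bundle of rank at most $\rho_n$
has a unique twist that corresponds to a module supported on $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(\alpha\,|\,\beta)$ has degree $j\leq n$, then the irreducible
${\rm GL}_n$--module with this highest weight has a weight with
exactly $j$ nonzero entries, namely $|\alpha|$ entries equal to $1$
and $|\beta|$ entries equal to $-1$. Permuting the entries, we see
that
\begin{equation}\label{eq-binom}
\rk(\alpha\,|\,\beta)\,\geq\,\binom nj\, .
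\end{equation}
Now (1) follows from
\begin{align*}
6\Bigl(\tbinom n3-\kappa_2\Bigr)&\,=\,n(n^2-18n-13)+6\,>\,0\, ,\\
24\Bigl(\tbinom n4-\kappa_2-\kappa_3\Bigr)
&\,=\,n^2(n^2-42n-61)+6n+24\,>\,0\, .
\end{align*}

Put $N:=n^2(n+1)(n-3)/4$. Then
$$
12(N-\rho_n)\,=\,n^2(n^2-30n-43)+12n+12\,>\,0\, .
$$
Since $\rk(B)+\rk(D)=n^2(n^2-1)/4>N$ and $\rk(W)>\rk(D)$, we get (2).
Also, $\rk(U)<5\binom n4$, and hence
\begin{equation}\label{eq-five}
\rho_n\,<\,6\tbinom n4\,<\,\tbinom n5\, .
\end{equation}

For (3), we first show that $\rk(\lambda)>\rho_n$ for every vertex
$\lambda$ outside $\cS+{\mathbb Z}(1,\ldots,1)$. By the Weyl dimension
formula, $\rk(\lambda)$ is an increasing function of the differences
$c_i=\lambda_i-\lambda_{i+1}$. So we may assume that lowering any
positive $c_i$ by one produces a translate of an element of $\cS$. If
$c_i>0$ for some $5\leq i\leq n-5$, then
$\rk(\lambda)\geq\binom ni>\rho_n$ by \eqref{eq-five}. Otherwise
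$\lambda$ is a translate of some $(\alpha\,|\,\beta)$, where $\alpha$
and $\beta$ have at most four parts. Lowering a $c_i$ removes a column
from $\alpha$ or $\beta$, so the degree $j$ satisfies $4\leq j\leq8$.
If $j\geq5$, then we use \eqref{eq-binom} and \eqref{eq-five}. If
$j=4$, then up to duality $(\alpha\,|\,\beta)$ is one of
$(21\,|\,1)$, $(2\,|\,2)$, $(2\,|\,11)$, $(11\,|\,11)$. Their ranks
are
$$
\frac{n^2(n^2-4)}3,\qquad\frac{n^2(n-1)(n+3)}4,\qquad
\frac{(n^2-1)(n^2-4)}4,\qquad N\, ,
$$
and all of them are at least $N>\rho_n$.

On $\cS$ the function $|\lambda|$ takes values in $[-4,4]$. An arrow
changes it by one, while a translation changes it by a multiple of
$n$. So distinct translates of $\cS$ are disjoint, and no arrow joins
them. The support of an indecomposable module is connected, and (3)
follows.
\end{proof}

\begin{theorem}\label{thm-main}
Let $n\geq44$. Up to twists, there are only finitely many
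indecomposable equivariant bundles on $\PP^n$ of rank at most $\rho_n$
other than the bundles $\cE_t$ and $\cE_t^*$, $t\in\PP^1$.

In particular, $\sigma_n=\rho_n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-ranks}(3) it is enough to consider modules supported
on $\cS$. There are only finitely many vectors $d$ with
$\rk(d)\leq\rho_n$. Fix one which is the dimension vector of
infinitely many non-isomorphic indecomposable modules. We will show
that, after dualizing the bundles if necessary, $d=\delta$ and all but
finitely many of these modules are of the form $M^t$.

If $U=\bar U=0$, then by Lemma \ref{lem-ranks}(2) the union of $\cS_3$
and the support of $d$ is as in Lemma \ref{lem-finite}(1). This
contradicts the choice of $d$. So we may assume that $U>0$. As
$\rho_n=\rk(U)+\kappa_3+\kappa_2$, Lemma \ref{lem-ranks}(1) shows that
$U=1$, and that $d$ is supported on $\cS_3\cup\{U\}$. By Lemma
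\ref{lem-finite}(2) we have $y\geq1$.

Next we show that $x\geq2$. Suppose that $x\leq1$, and let $M$ be a
module of dimension $d$. The map $M_x\to M_U$ is either an isomorphism
or zero. In the first case $M$ is determined up to isomorphism by its
restriction to $\cS_3$, which is a $\Lambda^\circ$--module. In the
second case this restriction is a $\Lambda(\cS_3)$--module, and $M$ is
determined by it together with the image of $M_U$ in $M_p$. Placing
the quotient of $M_p$ by this image at the vertex $A$, we get a
$\Lambda(\cS_3\cup\{A\})$--module that determines $M$. By parts (3)
and (1) of Lemma \ref{lem-finite}, both cases give only finitely many
$M$. Hence $x\geq2$.

The contribution of $x$ and $y$ to $\rk(d)$ is therefore at least
$\kappa_3$. Using Lemma \ref{lem-ranks}(1) again, we conclude that
$$
U=1,\qquad x=2,\qquad y=1\, ,
$$
that $d$ vanishes at all the other vertices of degree at least three,
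and that the vertices of degree at most two contribute at most
$\kappa_2$ to $\rk(d)$. In particular $a\leq2$, because
$3(n^2-1)>\kappa_2$.

Since $p=0$, an indecomposable module $M$ of dimension $d$ consists of
a $\Lambda(\cS_3)$--module $M'$ and a nonzero linear form $\phi$ on
the two dimensional space $M'_x$. A summand of $M'$ that vanishes at
$x$ would be a summand of $M$. So either $M'$ is indecomposable, or it
is a sum of two modules each having dimension one at $x$. In the
latter case the torus ${\mathbb G}_m^2\subset{\rm Aut}(M')$ has
finitely many orbits on the set of forms $\phi$. As there are finitely
many $M'$, this case accounts for only finitely many $M$.

Thus $M'$ is indecomposable for all but finitely many $M$. By Theorem
\ref{thm-Bo}, the value of $q$ on its dimension vector is $1$, and
hence
$$
q(d)\,=\,1+U^2-xU\,=\,0\, .
$$
Choose a critical vector $d'\leq d$. For the rest of this paragraph
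the letters denote the coordinates of $d'$. We have $U=1$ by
Proposition \ref{prop-pos}, and $y=1$ by Proposition
\ref{prop-posU}(1). Equation $[U]$ gives $x=2$, and $[x]$ gives
$a+s=3$. As $a\leq2$, we have $s>0$. Now $[y]$, $[s]$ and $[w]$ give
$$
l-\bar w=s-1,\qquad w=s+1,\qquad o=s\, ,
$$
and $[o]$ becomes $2s=2-\bar l$. So $s=o=1$ and $a=w=2$. In other
words, $d'\geq\delta$.

Since $\rk(d)\leq\rho_n=\rk(\delta)$, it follows that $d=\delta$. The
restriction of $M^t$ to $\cS_3$ does not depend on $t$, and it is
indecomposable because its endomorphisms are scalars. By Theorem
\ref{thm-Bo} it is the only indecomposable $\Lambda(\cS_3)$--module
with its dimension vector. So if $M'$ is indecomposable, then $M$ is
isomorphic to $M^t$, where $L_t$ is the kernel of $\phi$.

The last assertion follows from the first together with Theorem
\ref{thm-pencil}.
\end{proof}

\begin{corollary}\label{cor-roots}
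Let $n\geq44$ and $m<n(n^2-1)(n+3)/6$. Taking dimension vectors gives
a bijection between the indecomposable equivariant bundles of rank
$m$, up to twists and isomorphism, and the vectors $d$ with $q(d)=1$
and $\rk(d)=m$.
\end{corollary}

\begin{proof}
A vector $d$ with $\rk(d)=m$ has $U=\bar U=0$. By Lemma
\ref{lem-ranks}(2), the union of its support and $\cS_3$ is as in
Lemma \ref{lem-finite}(1). Now apply Lemma \ref{lem-ranks}(3) and
Theorem \ref{thm-Bo}.
\end{proof}

\begin{remark}
The assumption $n\geq44$ enters only through the estimates of ranks.
Some assumption on $n$ is needed, because $r_n<\rho_n$ for
$3\leq n\leq8$. For example, $r_8=1848$ and $\rho_8=1879$, whereas
$r_9=2880$ and $\rho_9=2771$.
\end{remark}

\section{The underlying vector bundles}

We now forget the action of $G:={\rm SL}_{n+1}$. Two known facts will
be used. A vector bundle on $\PP^n$ is a direct sum of indecomposable
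bundles, which have local endomorphism algebras and are unique up to
isomorphism and order \cite{At}. Every homogeneous bundle admits a
$G$--linearization (see \cite[\S2.1]{MH}).

The following lemma is proved by passing to the reductive quotient of
the automorphism group and lifting back by complete reducibility. In
the setting of principal bundles, this method appears in
\cite[\S5]{BP}.

\begin{lemma}\label{lem-forget}
Let $\cE$ be an indecomposable equivariant bundle, and let $\cF$ be an
indecomposable summand of the underlying vector bundle. Then $\cF$ is
homogeneous. For any $G$--linearization of $\cF$, there is a
$G$--module $R$ and an equivariant isomorphism
$\cE\cong R\otimes\cF$.
\end{lemma}

\begin{proof}
Write $\cE\cong\bigoplus_i\cF_i^{\oplus m_i}$ as a vector bundle, with
the $\cF_i$ indecomposable and pairwise non-isomorphic. The group $G$
permutes their isomorphism classes, and it has no proper subgroup of
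finite index. So each $\cF_i$ is homogeneous. Fix linearizations. In
the $G$--module ${\rm Hom}(\cF_i,\cE)$, the maps that are not split
injections form a submodule of codimension $m_i$. Let $R_i$ be a
$G$--invariant complement. The evaluation map
$$
\bigoplus_iR_i\otimes\cF_i\,\longrightarrow\,\cE
$$
is equivariant. After a choice of bases it is an endomorphism of $\cE$
which is invertible modulo the radical of ${\rm End}(\cE)$. Hence it
is an isomorphism. As $\cE$ is equivariantly indecomposable, there is
only one index $i$.
\end{proof}

\begin{proposition}\label{prop-forget}
For $n\geq3$, the vector bundles underlying $\cE_t$, $t\in\PP^1$, are
indecomposable and pairwise non-isomorphic.
\end{proposition}

\begin{proof}
Write $\cE_t\cong R\otimes\cF$ as in Lemma \ref{lem-forget}. The
$G$--module $R$ is irreducible, because $\cE_t$ is equivariantly
indecomposable. We will show that $R$ is trivial.

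Fix a point of $\PP^n$ and a Levi subgroup ${\rm GL}_n$ of its
stabilizer. The center of this subgroup grades $R$ and the fibers of
equivariant bundles; we normalize the grading so that
$S_\lambda\Omega$ has degree $|\lambda|$. Let $H_0$ and $H_1$ be the
parts of degrees $0$ and $1$ of the fiber of $\cE_t$. From the
definition of $\delta$, the lowest part is $H_0$. As an
${\rm SL}_n$--module it is the sum of the trivial module and two
copies of the adjoint module, and
$$
\dim H_0\,=\,2n^2-1\, ,\qquad\dim H_1\,=\,(3n^3+n^2-2n)/2\, .
$$
We have $H_0=R_0\otimes F_0$, where $R_0$ and $F_0$ are the lowest
parts of $R$ and of the fiber of $\cF$. The ${\rm SL}_n$--module $R_0$
is irreducible.

Since $H_0$ contains the trivial module, $F_0$ contains $R_0^*$, and
so $H_0$ contains $R_0\otimes R_0^*$. If $R_0$ is nontrivial, then the
sum of the highest weights of $R_0$ and $R_0^*$ must be the highest
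root. This forces $\dim R_0=n$, which does not divide $2n^2-1$. Hence
$\dim R_0=1$ and $\dim F_0=2n^2-1$.

If $R$ were nontrivial, then its next graded part would have dimension
$n$. This would give $\dim H_1\geq n(2n^2-1)$, which is false. So $R$
is trivial, and $\cE_t$ is indecomposable as a vector bundle.

Suppose that $\cE_t$ and $\cE_{t'}$ are isomorphic as vector bundles.
Apply Lemma \ref{lem-forget} with $\cE=\cE_t$ and $\cF=\cE_{t'}$. Then
$R$ is one dimensional, hence trivial. So the two bundles are
equivariantly isomorphic, and $t=t'$ by Theorem \ref{thm-pencil}.
\end{proof}

An indecomposable homogeneous bundle, with any linearization, is an
indecomposable equivariant bundle. So Theorem \ref{thm-main} and
Proposition \ref{prop-forget} together give:

\begin{corollary}\label{cor-hom}
For $n\geq44$, the least rank in which there are infinitely many
indecomposable homogeneous vector bundles on $\PP^n$ up to twists is
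$\rho_n$. Up to twists, all but finitely many of those of rank
$\rho_n$ are of the form $\cE_t$ or $\cE_t^*$.
\end{corollary}

\end{document}
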